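\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\dist}{{\rm dist}}
\newcommand{\ddc}{{dd^c}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\dbar}{\overline\partial}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Rc}{\mathscr{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Cb}{\mathbb{C}}

\title{A connectedness theorem for chain recurrence classes of endomorphisms of $\Pb^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the minimal chain recurrence classes of an endomorphism of $\Pb^k$ satisfy the Fulton--Hansen connectedness theorem. In particular, a class of dimension $s$ meets every irreducible subvariety of codimension less than $s$ in finitely many connected components, exactly as many as the class itself has. This range of codimensions is optimal, and we determine all the possible numbers of components. We also show that finiteness does not extend to all quasi-attractors: they have at most countably many components, and infinitely many can occur for every $k\geq2$.
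\end{abstract}

\section{Introduction}
The minimal chain recurrence classes of a holomorphic endomorphism of $\Pb^k$ are often fractal sets. Nevertheless, Taflin \cite{t-chain} proved that they have finitely many connected components. The purpose of this paper is to show that their components satisfy the much stronger connectedness property of irreducible projective varieties, and to find where such statements stop being true.

Throughout, $f\colon\Pb^k\to\Pb^k$ is holomorphic of algebraic degree $d\geq2$. We write $x\succ y$ if, for each $\epsilon>0$, there is an \emph{$\epsilon$-pseudo-orbit} from $x$ to $y$, i.e. points $x=x_0,\ldots,x_n=y$ with $n\geq1$ and $\dist(f(x_i),x_{i+1})<\epsilon$. On the \emph{chain recurrent set} $\Rc(f):=\{x\,|\,x\succ x\}$, the relation ``$x\succ y$ and $y\succ x$'' defines the \emph{chain recurrence classes}, which are ordered by $\succ$ \cite{conley}. Following Daurat \cite{daurat}, the \emph{dimension} of a non-empty compact set is the largest $s$ such that it supports a non-zero positive closed current of bidimension $(s,s)$. A minimal class has dimension $s$ exactly when its topological entropy is $s\log d$, and those of dimension $0$ are the attracting cycles, or \emph{sinks} \cite{t-attractor}.

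Here is the main theorem.
\begin{theorem}\label{th-main}
Let $K$ be a minimal chain recurrence class of $f$, of dimension $s$. Let $Z$ be an irreducible projective variety and let $g\colon Z\to\Pb^k$ be a holomorphic map with
$$\dim g(Z)>k-s.$$
Then $g^{-1}(K)$ has finitely many connected components. More precisely, $g^{-1}(C)$ is non-empty and connected for each component $C$ of $K$.

In particular, if $Z\subset\Pb^k$ is irreducible of codimension less than $s$, then $K\cap Z$ and $K$ have the same finite number of components.
\end{theorem}
Apart from the trivial case of sinks, the main theorem of \cite{t-chain} is the case where $g$ is the identity. Before that, Forn{\ae}ss--Weickert \cite{fw} had shown that a minimal class in $\Pb^2$ is a sink or is connected. If $C$ is an irreducible algebraic set, the conclusion is the theorem of Fulton--Hansen \cite{fh}, but minimal classes need not be algebraic \cite{jw}. No genericity or transversality is assumed on $g$.

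Our proof uses the attracting currents of Dinh \cite{dinh} and Taflin \cite{t-attractor}. In \cite{t-chain}, a partition of the support of such a current directly splits it into two closed pieces. A partition of $K\cap Z$ only splits it near $Z$, and the difficulty is to propagate the splitting to $\Pb^k$. We do this for Ahlfors currents, by an approximate Hartogs extension based on $L^2$ estimates.

The next result gives all the possible numbers of components and shows that the range in Theorem \ref{th-main} cannot be enlarged.
\begin{theorem}\label{th-sharp}
Fix $k\geq1$, $d\geq2$ and $0\leq s\leq k$.
\begin{itemize}
\item[\textbf{1)}] Let $n\geq1$. Some endomorphism of $\Pb^k$ of degree $d$ has a minimal class of dimension $s$ with exactly $n$ components if and only if $n=1$ or $2s<k$.
\item[\textbf{2)}] If $1\leq s<k$, some endomorphism of $\Pb^k$ of degree $d$ has a minimal class of dimension $s$ whose intersection with some linear subspace of codimension $s$ has infinitely many components.
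\end{itemize}
\end{theorem}
Thus the dichotomy of Forn{\ae}ss--Weickert fails for every $k\geq3$. The necessity in \textbf{1)} is a cohomological observation already used in \cite{t-attractor}.

We then turn to the minimality assumption. It cannot be dropped among chain recurrence classes, because of Cantor Julia sets. But the minimal classes are also the minimal \emph{quasi-attractors} (see Section \ref{sec-prelim}), and it was observed in \cite[Section 4]{t-chain} that finiteness still holds for quasi-attractors which are minimal among those of their dimension. The following theorem decides whether it holds for all of them.
\begin{theorem}\label{th-qa}
\leavevmode
\begin{itemize}
\item[\textbf{1)}] Each component $C$ of a quasi-attractor is periodic, and all the other components meeting a small neighborhood of $C$ have smaller dimension than $C$. In particular, there are at most countably many components.
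\item[\textbf{2)}] For every $x\in\Rc(f)$, whether or not its class is minimal, the quasi-attractor $A_x:=\{y\,|\,x\succ y\}$ has finitely many components.
\item[\textbf{3)}] For every $k\geq2$, there is an endomorphism of $\Pb^k$ with a quasi-attractor which has infinitely many components.
\end{itemize}
\end{theorem}
Points \textbf{1)} and \textbf{2)} follow quickly from the results of \cite{t-attractor,t-chain}, and the main point is \textbf{3)}. Maps with infinitely many sinks are known since Gavosto \cite{gavosto} and Buzzard \cite{buzzard}, but this property is not enough. A quasi-attractor containing these sinks contains everything that pseudo-orbits reach from their accumulation set. We construct sinks which are out of reach of this set. We do not determine which countable compact spaces arise as spaces of components when $k\geq3$.

\bigskip
\noindent\textbf{\textit{Organization of the paper.}} Section \ref{sec-prelim} collects the known facts that we need. Section \ref{sec-ahlfors}, which involves no dynamics, contains the splitting result for Ahlfors currents. In Section \ref{sec-proof} we prove Theorem \ref{th-main}, Theorem \ref{th-sharp} and the first two points of Theorem \ref{th-qa}. The last point is proved in Section \ref{sec-example}.

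\section{Attracting sets and attracting currents}\label{sec-prelim}
A \emph{trapping region} is a non-empty open set $U$ with $f(\overline U)\subset U$. It defines the \emph{attracting set} $\cap_{n\geq0}f^n(U)$, and the intersection of a decreasing sequence of attracting sets is called a \emph{quasi-attractor}. We use the following elementary facts (see \cite{conley} and \cite[Sections 2 and 4]{t-chain}).
\begin{itemize}
\item An attracting set has finitely many components. They are permuted by $f$ and each cycle of components is an attracting set.
\item A quasi-attractor has a basis of neighborhoods made of trapping regions.
\item If $x\in\Rc(f)$, then $A_x$ is the smallest quasi-attractor containing $x$. The class of $x$ is minimal if and only if it equals $A_x$.
\end{itemize}

On any projective space, $\omega=\ddc\log\|z\|^2$ is the Fubini--Study form, with $\ddc=\frac{i}{2\pi}\partial\dbar$. We always set $p:=k-s$. Let $\Cc_p(E)$ be the set of (strongly) positive closed $(p,p)$-currents of mass $1$ on $\Pb^k$ with support in $E$. It is compact if $E$ is compact. The operator $\Lambda:=d^{-s}f_*$ maps $\Cc_p(E)$ to $\Cc_p(f(E))$. For cohomological reasons, two compact sets whose dimensions add up to at least $k$ must intersect.

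If $V$ is open, a current $S\in\Cc_p(V)$ has a class $\{S\}$ in the cohomology with compact support $H^{2p}_c(V,\mathbb R)$. When $V$ is a trapping region, $\Lambda$ acts on this space. Averaging over automorphisms close to the identity gives the following regularization (see \cite[Section 2.2]{t-attractor}; the class is preserved by homotopy).
\begin{lemma}\label{le-reg}
Let $X$ be a compact subset of an open set $V$. There is $\eta>0$ such that, for each $S\in\Cc_p(X)$, the class $\{S\}$ contains a smooth form $S'\in\Cc_p(V)$ which is strictly positive on the $\eta$-neighborhood of $\supp(S)$.
\end{lemma}

A current $\tau\in\Cc_p(\Pb^k)$ is \emph{attracting} if it is supported in a trapping region $V$ whose attracting set has dimension $s$, and if the Ces\`aro means of $\Lambda^nR$ tend to $\tau$ for all continuous $R\in\Cc_p(V)$. Such a current is fixed by $\Lambda$. The next statement gathers \cite[Theorems 1.2 and 1.3, Corollary 1.6]{t-attractor} and \cite[Theorems 1.1, 3.8 and 4.1]{t-chain}, with the numbering of the arXiv versions.
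\begin{theorem}[Taflin]\label{th-taflin}
\leavevmode
\begin{itemize}
\item[\textbf{1)}] A minimal class of dimension $s$ has finitely many components. If $C$ is one of them then, after replacing $f$ by an iterate, $C$ is a minimal class and there are a trapping region $U\supset C$ and $\tau\in\Cc_p(C)$ such that $\Lambda^nR\to\tau$ for all continuous $R\in\Cc_p(U)$.
\item[\textbf{2)}] If $A$ is an attracting set of dimension $s$, the set of attracting currents in $\Cc_p(A)$ is finite and non-empty. There is $n_0\geq1$ such that all the attracting currents of $f^{n_0}$ in $\Cc_p(A)$ have connected support.
\end{itemize}
\end{theorem}

\section{Splitting Ahlfors currents}\label{sec-ahlfors}
We use a variant with cut-off of Ahlfors currents in higher dimension (compare \cite{dethelin,dinh}). Let $s\geq1$ and let $D$ be a ball in $\Cb^s$.
\begin{definition}
Holomorphic maps $h_n\colon D\to\Pb^k$ form an \emph{Ahlfors sequence} if there is a smooth function $\psi\colon D\to[0,1]$ with compact support such that
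$$M_n:=\int_D\psi^2h_n^*\omega^s>0\quad\text{and}\quad\int_Di\partial\psi\wedge\dbar\psi\wedge h_n^*\omega^{s-1}=o(M_n).$$
\end{definition}
The currents $S_n:=M_n^{-1}(h_n)_*(\psi^2)$ have mass $1$, and $dS_n\to0$ by the Cauchy--Schwarz inequality. So their limit values belong to $\Cc_p(\Pb^k)$. The goal of this section is the following result.
\begin{proposition}\label{prop-split}
Let $(h_n)$ be an Ahlfors sequence with values in a compact set $X$. Let $Z$ be a connected projective manifold of dimension $e>k-s$ and let $g\colon Z\to\Pb^k$ be generically finite onto its image. Assume that $g^{-1}(X)$ is the disjoint union of two compact sets $E_1$ and $E_2$. Then some current in $\Cc_p(X)$ has its support disjoint from $g(E_1)$ or from $g(E_2)$.
\end{proposition}

We start with an approximate extension lemma. It follows the classical proof of the Hartogs theorem by solving $\dbar$ with compact support, see \cite{av}. For the use of $L^2$ methods in Lefschetz theorems, see also Napier--Ramachandran \cite{nr}.

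Let $L\subset\Pb^N$ be a linear subspace of codimension $q\geq1$. In unitary coordinates $z=(z',z'')$ with $L=\{z'=0\}$, put
$$\varphi:=\log\frac{\|z\|^2}{\|z'\|^2}\geq0.$$
Let $Y$ be a Stein manifold of dimension $m$ with a holomorphic immersion into $\Pb^N\setminus L$. We keep the notation $\varphi$ and $\omega$ for the pull-backs to $Y$. Unless otherwise stated, lengths and integrals on $Y$ refer to the K\"ahler metric $\omega$.
\begin{lemma}\label{le-hartogs}
Assume that $m>q$ and let $a,b>0$. Let $\chi,\psi\colon Y\to[0,1]$ be smooth functions such that $\psi$ has compact support, $|d\chi|\leq b$, and $d\chi=0$ on $\{\varphi\geq a\}$. Then for each $t\geq1$ there is $u\in C_c^\infty(Y,\Cb)$ with
$$\int_Y|d(\psi\chi-u)|^2\leq c\,e^{ta}\int_Y|d\psi|^2\quad\text{and}\quad\int_{\{\varphi\geq a+1\}}|u|^2\leq c\,e^{-t}\int_Y\psi^2,$$
where $c$ depends only on $N$, $a$ and $b$.
\end{lemma}
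\begin{proof}
We may assume that $\psi\not\equiv0$, so that both right-hand sides are positive. We have $\ddc\varphi=\omega-\theta$, where $\theta:=\ddc\log\|z'\|^2$ is semi-positive of rank at most $q-1$. Consider the K\"ahler form $\omega':=\omega+q\theta$ on $Y$. If $\theta_j\geq0$ are the eigenvalues of $\theta$ with respect to $\omega$, those of $\ddc\varphi$ with respect to $\omega'$ are
$$\frac{1-\theta_j}{1+q\theta_j}\geq-\frac1q.$$
At most $q-1$ of them differ from $1$, so at least two equal $1$. Hence the sum of any $m-1$ or $m$ of them is at least $1/q$.

Choose a smoothly bounded pseudoconvex open set $\Omega\Subset Y$ containing $\supp(\psi)$. We use the Morrey--Kohn--H\"ormander estimate on $\Omega$ with the K\"ahler metric $\omega'$ (see \cite{hormander}, \cite[Sections 1.4 and 3.5]{mm}): if the sum of any $r$ eigenvalues of $i\partial\dbar\phi$ is at least $\delta$, then
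$$\delta\|\eta\|^2\leq\|\dbar\eta\|^2+\|\dbar^*\eta\|^2\quad\text{in }L^2(\Omega,e^{-\phi})$$
for all $(m,r)$-forms $\eta$ in the domains of $\dbar$ and $\dbar^*$. It applies with $\phi=t\varphi$, $\delta=1/q$ and $r\in\{m-1,m\}$.

From now on, $\|\cdot\|$ is the $L^2$ norm on $\Omega$ for the metric $\omega'$ and the opposite weight $e^{t\varphi}$. Let $\dbar_c$ be the closure of $\dbar$ acting on smooth forms with compact support in $\Omega$. The isometry $\beta\mapsto e^{t\varphi}\,\overline{*\beta}$ transforms, up to sign, $\dbar_c$ and its adjoint into $\dbar^*$ and $\dbar$. Therefore
\begin{equation}\label{eq-dual}
\|u\|^2\leq q\|\dbar u\|^2\quad\text{and}\quad\|\beta\|^2\leq q\|\dbar_c\beta\|^2
\end{equation}
for all $u\in C_c^\infty(\Omega)$ and all $(0,1)$-forms $\beta$ in the domain of $\dbar_c$ which are orthogonal to $\dbar C_c^\infty(\Omega)$.

Set $\alpha:=\psi\dbar\chi$ and write $\alpha=\alpha_0+\beta$, where $\alpha_0$ is the orthogonal projection of $\alpha$ on the closure of $\dbar C_c^\infty(\Omega)$. Then $\dbar_c\alpha_0=0$, so $\dbar_c\beta=\dbar\psi\wedge\dbar\chi$. This form and $\alpha$ vanish outside $\{\varphi\leq a\}$, where $\omega$ and $\omega'$ are uniformly equivalent. Thus, writing $\lesssim$ for inequalities up to a constant depending on $N,a,b$,
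$$\|\beta\|^2\lesssim e^{ta}\int|d\psi|^2,\qquad\|\alpha_0\|^2\leq\|\alpha\|^2\lesssim e^{ta}\int\psi^2.$$
Take $u\in C_c^\infty(\Omega)$ with $\dbar u$ so close to $\alpha_0$ that the same two bounds hold for $\|\alpha-\dbar u\|^2$ and $\|\dbar u\|^2$ respectively. As $\omega'\geq\omega$, \eqref{eq-dual} gives
$$e^{t(a+1)}\int_{\{\varphi\geq a+1\}}|u|^2\leq\|u\|^2\lesssim e^{ta}\int\psi^2,$$
which is the second estimate.

For the first one, let $v:=\psi\chi-u$, so that $\dbar v=\chi\dbar\psi+(\alpha-\dbar u)$. The squared $L^2$ norm of a $(0,1)$-form $\sigma$ is a fixed multiple of $\int i\overline\sigma\wedge\sigma\wedge\omega^{m-1}$, and so it increases with the metric. Since $e^{t\varphi}\geq1$, we get
$$\int|\dbar v|^2\leq2\int|d\psi|^2+2\|\alpha-\dbar u\|^2\lesssim e^{ta}\int|d\psi|^2.$$
Finally $\int|\partial v|^2=\int|\dbar v|^2$ by Stokes' formula, as $v$ has compact support and $\omega$ is closed.
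\end{proof}

To pass from linear subspaces to arbitrary maps $g$ we use a join, as in Deligne's proof of the Fulton--Hansen theorem \cite[Section 3.3]{laz}.
\begin{proof}[Proof of Proposition \ref{prop-split}]
After extraction, $S_n\to S_\infty\in\Cc_p(X)$. We will construct a closed current $S$ with
\begin{equation}\label{eq-split}
0\leq S\leq S_\infty,\qquad S=S_\infty\text{ near }g(E_1),\qquad S=0\text{ near }g(E_2).
\end{equation}
This is enough: if $S\neq0$ we normalize it, and if $S=0$ then $\supp(S_\infty)$ is disjoint from $g(E_1)$.

\smallskip\noindent\emph{Step 1: the join.} Viewing points of $\Pb^k$ as lines in $\Cb^{k+1}$, define
$$J:=\{(x,z,[\xi:\zeta])\in\Pb^k\times Z\times\Pb^{2k+1}\ |\ \xi\in x,\ \zeta\in g(z)\}.$$
It is a $\Pb^1$-bundle over $\Pb^k\times Z$. Let $\pi\colon J\to\Pb^k$ and $\gamma\colon J\to\Pb^{2k+1}$ be the projections. The map $\pi$ is a fibration with fibers of dimension $e+1$. The group $U(k+1)$ acts on $J$ through $(x,\xi)$ and preserves $\gamma^*\omega$. Hence the fiber integrals of the powers of $\gamma^*\omega$ are invariant forms, i.e. there are constants $c_j$ with
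\begin{equation}\label{eq-fiber}
\pi_*\gamma^*\omega^{e+1+j}=c_j\omega^j.
\end{equation}

Let $Z^\circ\subset Z$ be a non-empty affine Zariski open set on which $g$ is an immersion with values in an affine chart, say $\{\zeta_0\neq0\}$. Let $J^\circ\subset J$ be defined by $z\in Z^\circ$, $\xi\neq0$ and $\zeta\neq0$. The normalization $\zeta_0=1$ identifies $J^\circ$ with $(\Cb^{k+1}\setminus\{0\})\times Z^\circ$. The map $\gamma$ is an immersion on $J^\circ$, and $J^\circ$ meets each fiber of $\pi$ in a connected dense subset.

Let $L:=\{\xi=\zeta\}\subset\Pb^{2k+1}$, of codimension $q=k+1$, and let $\varphi$ be the associated function. We identify $\gamma^{-1}(L)$ with $Z$, so that $\pi=g$ on it. The set $X_L:=\{[\xi:\xi]\,|\,[\xi]\in X\}$ satisfies
$$\gamma^{-1}(X_L)=\pi^{-1}(X)\cap\gamma^{-1}(L)=E_1\cup E_2.$$
Choose disjoint open neighborhoods $N_1,N_2\subset J$ of $E_1,E_2$. As $\gamma$ is proper, there is a smooth function $\chi_0\colon\Pb^{2k+1}\to[0,1]$, equal to $1$ near $X_L$, with $\gamma^{-1}(\supp(\chi_0))\subset N_1\cup N_2$. Let $\chi$ be equal to $\chi_0\circ\gamma$ on $N_1$ and to $0$ elsewhere. It is smooth, equal to $1$ near $E_1$ and to $0$ near $E_2$, and its differential is bounded with respect to $\gamma^*\omega$. By compactness, there is $a>0$ such that $d\chi=0$ on $\pi^{-1}(X)\cap\{\varphi\circ\gamma\geq a\}$.

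\smallskip\noindent\emph{Step 2: extension of $\chi$.} Let $\overline Y_n\to D$ be the pull-back of the fibration $\pi$ by $h_n$, and let $H_n\colon\overline Y_n\to J$ be the natural map. Its dimension is
$$m:=s+e+1>k+1=q.$$
We regard $\psi$, $\chi$, $\varphi$ and the form $\gamma^*\omega$ as defined on $\overline Y_n$ by pull-back. The open set $H_n^{-1}(J^\circ)\simeq D\times\Cb^*\times Z^\circ$ is Stein. Since $M_n>0$, there is a holomorphic function $j_n\not\equiv0$ on $D$ such that $h_n$ is an immersion on $\{j_n\neq0\}$. Let $Y_n$ be the subset of $H_n^{-1}(J^\circ)$ where $j_n\cdot(\xi_0-1)\neq0$. It is Stein, its complement in $\overline Y_n$ is a proper analytic subset, and $\gamma\circ H_n$ immerses it in $\Pb^{2k+1}\setminus L$.

By \eqref{eq-fiber} and the Ahlfors condition,
$$\int_{Y_n}\psi^2=O(M_n)\quad\text{and}\quad\int_{Y_n}|d\psi|^2=o(M_n).$$
A proper analytic subset has zero $W^{1,2}$-capacity for any Hermitian metric. The same holds for our smooth semi-positive form on $\overline Y_n$, since the Dirichlet integral increases with the form. Cutting off $\psi$ near $\overline Y_n\setminus Y_n$, we thus get $\psi_n\in C_c^\infty(Y_n)$ with
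$$0\leq\psi_n\leq\psi,\qquad\int|\psi-\psi_n|^2=o(M_n),\qquad\int|d\psi_n|^2=o(M_n).$$
Apply Lemma \ref{le-hartogs} to $\chi$ and $\psi_n$, with $t=t_n$ tending to infinity so slowly that $e^{t_na}\int|d\psi_n|^2=o(M_n)$. Let $u_n$ be the resulting function and set
$$w_n:=\min(|\psi_n\chi-u_n|,\psi_n).$$
This is a Lipschitz function with compact support in $Y_n$, and $|w_n-\psi_n\chi|\leq|u_n|$. Hence
\begin{equation}\label{eq-w}
0\leq w_n\leq\psi,\qquad\int|dw_n|^2=o(M_n),\qquad\int_{\{\varphi\geq a+1\}}|w_n-\psi\chi|^2=o(M_n).
\end{equation}

\smallskip\noindent\emph{Step 3: the limit.} Consider on $J^\circ$ the positive currents
$$\widetilde S_n:=M_n^{-1}(H_n)_*(w_n^2)\leq M_n^{-1}(H_n)_*(\psi^2)=\pi^*S_n,$$
and let $\widetilde S\leq\pi^*S_\infty$ be a limit value. The mass of $d\widetilde S_n$ for the metric $\gamma^*\omega$ is $O(M_n^{-1}\int w_n|dw_n|)$. This tends to $0$ by \eqref{eq-w} and Cauchy--Schwarz, so $\widetilde S$ is closed. In the same way, the last estimate in \eqref{eq-w} gives
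\begin{equation}\label{eq-near}
\widetilde S=\chi^2\pi^*S_\infty\quad\text{on }J^\circ\cap\{\varphi\circ\gamma>a+1\}.
\end{equation}

Vector fields tangent to the fibers of $\pi$ lift to $Y_n$. So their contraction with $\widetilde S_n$, and thus with $\widetilde S$, vanishes. In local coordinates $(x,y)$ with $\pi(x,y)=x$, this means that $\widetilde S=\sum S_{I,I'}\,dx_I\wedge d\overline x_{I'}$. As $\widetilde S$ is closed, the distributions $S_{I,I'}$ are independent of $y$. Since $\pi\colon J^\circ\to\Pb^k$ is a surjective submersion with connected fibers, it follows that $\widetilde S=\pi^*S$ for a closed current $S$ on $\Pb^k$, and $0\leq S\leq S_\infty$.

Finally, $J^\circ$ is dense in each fiber. So for every neighborhood $N'$ of $E_i$ in $J$, the set $\pi(N'\cap J^\circ)$ is a neighborhood of $g(E_i)$. Therefore \eqref{eq-near} implies \eqref{eq-split}.
\end{proof}

\section{Consequences for minimal classes and quasi-attractors}\label{sec-proof}
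We first prove Theorem \ref{th-main}. Its hypothesis forces $s\geq1$. Fix a component $C$ of $K$, replace $f$ by an iterate, and let $U$ and $\tau$ be as in Theorem \ref{th-taflin} \textbf{1)}. Note that $\Lambda\tau=\tau$. All the dynamics we need is in the following lemma.
\begin{lemma}\label{le-dyn}
Let $V$ be a trapping region with $C\subset V\subset U$ and let $X:=f(\overline V)$.
\begin{itemize}
\item[\textbf{1)}] For each $x\in C$, the class $\{\tau\}\in H_c^{2p}(V,\mathbb R)$ contains a smooth form in $\Cc_p(V)$ which is strictly positive at $x$.
\item[\textbf{2)}] If $I$ is a linear form on $H_c^{2p}(V,\mathbb R)$, then $I\{\Lambda^nS\}\to I\{\tau\}$ uniformly in $S\in\Cc_p(X)$.
\item[\textbf{3)}] There is an Ahlfors sequence with values in $X$.
\end{itemize}
\end{lemma}
\begin{proof}
We use $\eta$ and the notation $S'$ from Lemma \ref{le-reg}. Let $E$ be the set of points of $V$ with the property in \textbf{1)}. The form $\tau'$ shows that $\supp(\tau)\subset E$. Suppose that $R\in\Cc_p(V)$ is smooth, belongs to $\{\tau\}$ and is strictly positive at $x$. Then $\Lambda R\in\Cc_p(X)$ belongs to $\{\tau\}$ and its support contains $f(x)$. So $(\Lambda R)'$ shows that $B(f(x),\eta)\subset E$. Hence $E$ contains every $\eta$-pseudo-orbit starting in $\supp(\tau)$. As $C$ is a chain recurrence class containing $\supp(\tau)$, we get $C\subset E$.

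For \textbf{2)}, represent $I$ by a smooth closed form on $V$, using Poincar\'e duality. The currents $\Lambda^nS'$ are supported in $X$ for $n\geq1$ and tend to $\tau$. So $I\{\Lambda^nS\}=I\{\Lambda^nS'\}\to I\{\tau\}$ for each $S$. Now $X$ has a smoothly bounded, relatively compact neighborhood in $V$. Thus the classes of the elements of $\Cc_p(X)$ form a compact subset of a finite dimensional space. The linear forms $I\circ\Lambda^n$ converge pointwise on the span of this compact set, hence uniformly on the set.

Point \textbf{3)} is essentially \cite[Proposition 4.7]{dinh}. Let $T=\lim d^{-n}(f^n)^*\omega$ be the Green current, and recall that the local potentials converge uniformly. Since $\langle T^s,\tau'\rangle=1$, the measure $T^s\wedge\omega^p$ charges $V$. As $\omega^p$ is an average of $s$-planes, there is an $s$-plane $\Pi$ such that $(T_{|\Pi})^s$ charges $V\cap\Pi$. Choose a ball $D\subset V\cap\Pi$ and a cut-off function $\psi$ on $D$ with $\int_D\psi^2T^s>0$, and let $h_n:=f^n_{|D}$ for large $n$. Then $d^{-ns}M_n\to\int_D\psi^2T^s$, whereas
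$$\int_Di\partial\psi\wedge\dbar\psi\wedge h_n^*\omega^{s-1}=O\Big(\int_\Pi\omega\wedge(f^n)^*\omega^{s-1}\Big)=O(d^{n(s-1)}).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
The set $g^{-1}(C)$ is non-empty since $\dim g(Z)+s\geq k$. Connectedness is preserved by continuous images, and by preimages under proper surjections with connected fibers. Using the Stein factorization of $g$ and then a resolution of singularities, we can therefore assume that $Z$ is smooth of dimension $e>p$ and that $g$ is generically finite onto its image.

Suppose that $g^{-1}(C)$ is covered by two disjoint open sets $O_1,O_2\subset Z$, with points $z_i\in O_i\cap g^{-1}(C)$. Choose a trapping region $V$ with $C\subset V\subset U$ and then, by Lemma \ref{le-dyn} \textbf{1)}, smooth forms $R_1,R_2\in\Cc_p(V)$ in $\{\tau\}$, such that
\begin{equation}\label{eq-open}
g^{-1}(\overline V)\subset O_1\cup O_2\quad\text{and}\quad R_i\text{ is strictly positive at }g(z_i).
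\end{equation}
We will derive a contradiction from \eqref{eq-open}. This condition is preserved if $g$ is replaced by $\sigma\circ g$, with $\sigma\in{\rm Aut}(\Pb^k)$ close to the identity. By Kleiman's transversality theorem \cite{kleiman} and Baire's theorem, we can thus assume that all the fiber products
$$Z_n:=\{(x,z)\in\Pb^k\times Z\ |\ f^n(x)=g(z)\}$$
are smooth of dimension $e$. The Fulton--Hansen theorem \cite{fh} says that if an irreducible projective variety maps to $\Pb^k\times\Pb^k$ with an image of dimension larger than $k$, then the preimage of the diagonal is connected. Applied to $f^n\times g$, it shows that $Z_n$ is connected. The first projection $g_n\colon Z_n\to\Pb^k$ is generically finite onto its image, since $f^n$ is finite.

If $R$ is a smooth form with compact support in $V$, then the restriction of $g^*R$ to $O_i$ has compact support. So by Stokes' formula,
$$I_i\{R\}:=\int_{O_i}g^*(R\wedge\omega^{e-p})$$
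defines a linear form on $H_c^{2p}(V,\mathbb R)$. As $g$ is an immersion on a dense set, $I_i\{\tau\}=I_i\{R_i\}>0$. Let $X:=f(\overline V)$. By Lemma \ref{le-dyn} \textbf{2)}, there is $n$ such that
\begin{equation}\label{eq-pos}
I_i\{\Lambda^nS\}>0\quad\text{for all }S\in\Cc_p(X)\text{ and }i=1,2.
\end{equation}

On the other hand, $g_n^{-1}(X)$ is the disjoint union of the compact sets $E_i:=Z_n\cap(X\times O_i)$. By Lemma \ref{le-dyn} \textbf{3)} and Proposition \ref{prop-split}, there are $S\in\Cc_p(X)$ and $i$ such that $\supp(S)\cap g_n(E_i)=\varnothing$. Then $\supp(\Lambda^nS)\subset f^n(\supp(S))$ is disjoint from $g(O_i)\cap V$, which is closed in $V$ by \eqref{eq-open}. So $\{\Lambda^nS\}$ has a smooth representative vanishing near this set, and $I_i\{\Lambda^nS\}=0$. This contradicts \eqref{eq-pos}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-sharp}]
All the components of a minimal class of dimension $s$ have dimension $s$. If $2s\geq k$ any two of them intersect, so $n=1$.

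For the examples we need a topologically mixing endomorphism $h$ of $\Pb^s$ of degree $d$. Take $c_0\neq0$ with $(1+c_0)^d=1$. The critical points $-c_0$ and $0$ of $z\mapsto(1+c_0/z)^d$ are strictly preperiodic, since $-c_0\mapsto0\mapsto\infty\mapsto1\mapsto1$. So the Julia set of this map is $\Pb^1$, and the map is mixing. Let $h$ be its $s$-th symmetric product and let $H\colon\Cb^{s+1}\to\Cb^{s+1}$ be a homogeneous lift. If $s=0$, put $H(x):=x^d$. Below, $w^d$ is the coordinatewise power. We will use that a topologically transitive attracting set is a minimal class.

\textbf{1)} For $n=1$, take the map $[H(x):w^d]$ with $w\in\Cb^{k-s}$ and the class $\{w=0\}$. If $2s<k$, choose $c$ such that $0$ has exact period $n$ under $t\mapsto t^d+c$, and let
$$f[x:y:w]:=[H(x)+cH(y):H(y):w^d],\qquad x,y\in\Cb^{s+1},\ w\in\Cb^{k-2s-1}.$$
The $s$-planes $L_t:=\{x=ty,\ w=0\}$ are pairwise disjoint, and $f$ maps $L_t$ onto $L_{t^d+c}$, acting as $h$ on $[y]$. Near $L_0$ we have $\dist(f(z),L_c)=O(\dist(z,L_0)^d)$. So the orbit of $L_0$ is an attracting set made of $n$ disjoint $s$-planes. It is transitive since $h$ is mixing.

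\textbf{2)} We use a map of the type introduced by Jonsson--Weickert \cite{jw}. The map $h$ has a fixed point with another preimage, so there are independent vectors $a,b$ with $H(a)=H(b)=a$. Choose a homogeneous polynomial $\ell$ of degree $d$ with $\ell(a)=1$ and $\ell(b)=2$, and let
$$f[x:w]:=[H(x):w_1^d+\epsilon\ell(x):w_2^d:\cdots:w_p^d].$$
For $c$ large and then $\epsilon>0$ small, $\{\|w\|<c\epsilon\|x\|\}$ is a trapping region in which $f$ contracts the fibers of $[x:w]\mapsto[x]$ by a factor $O(\epsilon)$. Its attracting set $K$ is therefore a factor of the natural extension of $h$. So it is transitive and projects onto $\Pb^s$. It supports the limit values of $\Lambda^n[w=0]$ and it avoids the $(k-s-1)$-plane $\{x=0\}$. Hence it is a minimal class of dimension $s$.

Let $Z$ be the closure of the fiber over $[a]$, a linear subspace of codimension $s$. For each $j$, the set $K\cap Z$ is covered by $d^{sj}$ sets of diameter at most $(c'\epsilon)^j$, where $c'$ is independent of $\epsilon$. So for small $\epsilon$ it has zero length and is totally disconnected. It remains to see that it is infinite. The image of a point of $K$ over $[b]$ is a point $[a:w]\in K$ with $w_1=2\epsilon+O(\epsilon^2)$. Over $[a]$, the map $f$ acts on this coordinate by $P(t):=t^d+\epsilon$. This is an injective contraction of the disc $\{|t-\epsilon|<\epsilon/d\}$, with a fixed point $t_*=\epsilon+O(\epsilon^2)$. The point $P(w_1)$ lies in this disc and differs from $t_*$, because $|w_1|\neq|t_*|$. Its orbit is thus infinite.
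\end{proof}

\begin{proof}[Proof of Theorem \ref{th-qa}, points \textbf{1)} and \textbf{2)}]
Let $A$ be an attracting set of dimension $s$, let $n_0$ be as in Theorem \ref{th-taflin} \textbf{2)}, and let $N(A)$ be the number of attracting currents of $f^{n_0}$ in $\Cc_p(A)$. We claim that an attracting set $A'\subset A$ has at most $N(A)$ components of dimension $s$. Indeed, the cycle under $f^{n_0}$ of such a component is an attracting set of dimension $s$ for $f^{n_0}$, so it carries one of these currents. The support of this current is connected and invariant, so the cycle is a single component. Distinct components carry distinct currents, and the claim follows.

Now let $K=\cap_jA_j$ be a quasi-attractor and let $C$ be a component of dimension $s$. Let $C_j$ be the component of $A_j$ containing $C$ and let $B_j$ be its cycle under $f$. All the components of $B_j$ have the same dimension. We have $C=\cap_jC_j$, so by compactness of the sets of currents there is $j_0$ such that $C_j$ has dimension $s$ for $j\geq j_0$. Put $A:=B_{j_0}$ and $N:=N(A)$. By the claim, $A_j\cap A$ has at most $N$ components of dimension $s$ for $j\geq j_0$. In particular $f^{N!}(C_j)=C_j$, and thus $f^{N!}(C)=C$.

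Finitely many distinct components of $K$ lie in distinct components of $A_j$ when $j$ is large. So $K\cap A$ also has at most $N$ components of dimension $s$, and it has none of larger dimension. As $K\cap A$ is open and closed in $K$, a small neighborhood of $C$ meets no other component of dimension at least $s$. Since $\Pb^k$ is second countable, there are at most countably many components of each dimension. This proves \textbf{1)}.

If $K=A_x$, take for $C$ the component containing $x$. Then $B_j$ is an attracting set containing $x$, so $K\subset B_j\subset A_j$. Hence $K$ is the decreasing intersection of the sets $B_j$, $j\geq j_0$, and it has at most $N$ components.
\end{proof}

\section{A quasi-attractor with infinitely many components}\label{sec-example}
We build a heteroclinic cycle in $\Pb^2$, passing through a critical point, whose return maps are polynomial-like and have a sink. Finitely many resonance conditions produce infinitely many such return maps at once. This is in the spirit of the global resonances of Gonchenko--Shilnikov, see also \cite{mms}. The cycle is realized by Runge approximation, as in \cite{buzzard}, inside a trapping region of the kind used for perturbations of H\'enon maps in \cite[Section 8]{t-blender}.

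Indices $i$ are taken modulo $4$. Let $\alpha:=\frac12\exp(2\pi\sqrt{-1}\,\sqrt2)$ and define $L_i(a,b):=(\lambda_ia,\mu_ib)$ and polynomial maps $G_i$ by
$$\begin{array}{c|cccc}
i&1&2&3&4\\\hline
(\lambda_i,\mu_i)&(\alpha,4)&(1/2,1/\alpha)&(\alpha,2)&(1/2,1/\alpha)\\
G_i(a,1+b)&(1+b^2,a)&(1+a,b)&(1+2b,a)&(1+b,a-b+b^2)
\end{array}$$
Each $G_i$ sends $(0,1)$ to $(1,0)$, with local degree $\delta_1=2$ and $\delta_2=\delta_3=\delta_4=1$. Let
$$\Sigma:=\{(a,b)\ |\ ab=0,\ |a|\leq1,\ |b|\leq1\}\quad\text{and}\quad\Sigma_i:=\Sigma\cap L_i^{-1}(\Sigma).$$

\begin{proposition}\label{prop-cycle}
There are an endomorphism $f$ of $\Pb^2$, a trapping region $U$ and injective holomorphic maps $h_1,\ldots,h_4$ from a neighborhood of $\Sigma$ to $U$ such that
\begin{itemize}
\item[\textbf{1)}] $f\circ h_i=h_i\circ L_i$ near $\Sigma_i$,
\item[\textbf{2)}] $h_{i+1}^{-1}\circ f^2\circ h_i$ has the same $4$-jet as $G_i$ at $(0,1)$,
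\item[\textbf{3)}] counting multiplicities, each point close to $h_i(L_i\Sigma_i)$ has exactly one preimage in $\overline U$ under $f$, and each point close to $h_{i+1}(1,0)$ has exactly $\delta_i$ preimages in $\overline U$ under $f^2$.
\end{itemize}
\end{proposition}
\begin{proof}
\emph{Step 1: a local model.} For $1\leq i\leq4$ put $c_i:=10i$. Let $E\subset\Cb$ be the union of the twelve disjoint closed discs $\Delta_i:=\overline D(c_i,3/4)$ and $\Delta_i^\pm:=\overline D(c_i\pm1,1/8)$. We define a map $F(x,y)=(P(x,y),x)$ near $E\times\Cb$, where $P$ is given by an entire function over each disc. Over $\Delta_i$, let
$$P(x,y):=c_i+(\lambda_i+\mu_i)(x-c_i)-\lambda_i\mu_i(y-c_i).$$
The affine chart $\ell_i(a,b):=(c_i+\lambda_ia-b,\ c_i+a-b/\mu_i)$ maps $\Sigma_i$ into $\{|x-c_i|\leq1/2\}$, and $F\circ\ell_i=\ell_i\circ L_i$ near $\Sigma_i$.

Let $(A,B)$ be the germ of $\ell_{i+1}\circ G_i\circ\ell_i^{-1}$ at $\ell_i(0,1)$. At this point $(1-\lambda_i/\mu_i)\,\partial B/\partial y$ equals $-\alpha$, $3/4$, $\alpha$, $3/8$ for $i=1,2,3,4$ respectively. So the germ $F^-(x,y):=(B(x,y),x)$ is invertible, and
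$$(A,B)=F^+\circ F^-\quad\text{with}\quad F^+(x,y):=\big(A\circ(F^-)^{-1}(x,y),\,x\big).$$
The germs $F^-$ and $F^+$ are based over the centers of $\Delta_i^-$ and $\Delta_{i+1}^+$, and have local degrees $1$ and $\delta_i$. If one of them has base point $(x_0,y_0)$ and local degree $\nu$, its first coordinate can be written
$${\rm const}+(y-y_0)^\nu e^{r_1(y)}+(x-x_0)r_2(x,y).$$
We define $P$ over the corresponding disc by this formula, with $r_1$ and $r_2$ replaced by their Taylor polynomials of degree $4$.

Then $\ell_{i+1}^{-1}\circ F^2\circ\ell_i$ has the $4$-jet of $G_i$ at $(0,1)$. Moreover, each point of the compact set
$$\Gamma_0:=\bigcup_i\Big(\ell_i(L_i\Sigma_i)\cup\{F(\ell_i(0,1)),\ \ell_{i+1}(1,0)\}\Big)$$
has exactly one preimage under $F$ in $E\times\Cb$. This preimage lies in the interior of $M:=E\times\overline D(0,100)$. It is simple, except for that of $\ell_2(1,0)$, which is double.

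Now let $\Phi=(\Phi_i)$ vary in a small closed ball $\mathcal B$, centered at $G=(G_i)$, in the space of quadruples of polynomial self-maps of $\Cb^2$ of degree at most $4$. The above factorization applies to $\Phi_i$ and depends continuously on $\Phi$, with the base point of $F^+$ now moving. Add to $P$, over each $\Delta_i^\pm$, the polynomial of degree at most $4$ which gives it the required $4$-jet at the base point. We obtain a continuous family $F_\Phi=(P_\Phi,x)$ such that $F_G=F$, $F_\Phi=F$ over each $\Delta_i$, and the $4$-jet of $\ell_{i+1}^{-1}\circ F_\Phi^2\circ\ell_i$ at $(0,1)$ is $\Phi_i$.

\smallskip\noindent\emph{Step 2: approximation by endomorphisms.} The functions $P_\Phi$ lie in a finite dimensional space, and $M$ is polynomially convex. Applying Runge's theorem to a basis of this space, we find polynomials $\widetilde P_\Phi$ of bounded degree, continuous in $\Phi$ and as close as we wish to $P_\Phi$ on $M$. After a small correction, they have the same $1$-jets as $P$ at the four points $(c_i,c_i)$. Let $\kappa(x):=(x/50)^l\prod_i(x-c_i)^2$ and
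$$f_\Phi(x,y):=\big(\widetilde P_\Phi(x,y)+\kappa(x),\ x+\epsilon\kappa(y)\big),\qquad U:=\{[x:y:z]\ |\ |y|<\max(|x|,100|z|)\}.$$
For $l$ large and $\epsilon\neq0$, the terms of top degree are multiples of $x^{l+8}$ and $y^{l+8}$. So $f_\Phi$ extends to an endomorphism of $\Pb^2$.

For $\epsilon=0$, its only point of indeterminacy is $[0:1:0]\notin\overline U$, and it maps $\overline U$ into $U$. Indeed, points at infinity go to $[1:0:0]$, and points with $|x|<100$ go to $\{|y|<100\}$. The remaining points satisfy $|x|\geq100$ and $|y|\leq|x|$, and there $|\widetilde P_\Phi+\kappa|>|x|$ if $l$ is large. Hence $U$ is a trapping region for small $\epsilon$. Also, for small $\epsilon$, all the preimages in $\overline U$ of points near $\Gamma_0$ lie in $M$, since their first coordinate is close to the second coordinate of their image.

Choosing successively $\widetilde P_\Phi$, $l$ and $\epsilon\neq0$, we make $f_\Phi$ arbitrarily close to $F_\Phi$ on $M$, uniformly in $\Phi$. It has the same $1$-jet as $F$ at each $(c_i,c_i)$.

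\smallskip\noindent\emph{Step 3: choice of $\Phi$.} If $j_1,j_2\geq0$ and $j_1+j_2\geq2$, the quotient of $\lambda_i^{j_1}\mu_i^{j_2}$ by $\lambda_i$ or $\mu_i$ has the form $\alpha^r2^{r'}$, with integers $(r,r')\neq(0,0)$ and $|r|\leq j_1+j_2$. As $\sqrt2$ is badly approximable, its distance to $1$ is at least ${\rm const}/(j_1+j_2)$. By Siegel's theorem, there is a unique germ $h_i$ with the $1$-jet of $\ell_i$ at $0$ such that $f_\Phi\circ h_i=h_i\circ L_i$.

The majorant method (see \cite{poschel}) bounds $h_i$ on a fixed ball, in terms only of $L_i$ and of a bound for the map near the fixed point. The Taylor coefficients of $h_i$ are polynomials in those of the map. So $h_i$ depends continuously on the map, and it equals $\ell_i$ for $F$. Using the functional equation a fixed number of times, forward along one axis and backward along the other, we extend $h_i$ to a fixed neighborhood of $\Sigma$ so that \textbf{1)} holds. There, $h_i$ is continuous in $\Phi$ and tends to $\ell_i$ as the approximation in Step 2 improves. In particular, it is injective near $\Sigma$.

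Fix $\mathcal B$ small enough. For every sufficiently good approximation, \textbf{3)} then holds for all $\Phi\in\mathcal B$, by the count of preimages in Step 1 and Rouch\'e's theorem. Let $\Theta(\Phi)$ be the quadruple of $4$-jets at $(0,1)$ of the maps $h_{i+1}^{-1}\circ f_\Phi^2\circ h_i$. The map $\Theta$ is continuous and, if the approximation is good enough, $\|\Theta(\Phi)-\Phi\|$ is less than the radius of $\mathcal B$ for all $\Phi\in\mathcal B$. By Brouwer's theorem, $\Phi\mapsto G+\Phi-\Theta(\Phi)$ has a fixed point in $\mathcal B$. There $\Theta(\Phi)=G$, so $f:=f_\Phi$ satisfies \textbf{2)}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-qa}, point \textbf{3)}]
Let $f$ be given by Proposition \ref{prop-cycle}. For $n$ large put $t:=2^{-n}$ and consider the affine charts
\begin{align*}
\phi_1(u,v)&:=(1+t+t^3u,\ t^2+t^3v),\qquad\phi_3(u,v):=(1+t+t^3u,\ t+t^3v),\\
\phi_2(u,v)=\phi_4(u,v)&:=\big(1+t^2u,\ \alpha^n(1+t+t^3v)\big).
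\end{align*}
We have
\begin{align*}
L_1^n\circ\phi_1&=\big(\alpha^n(1+t+t^3u),\ 1+tv\big),\qquad L_3^n\circ\phi_3=\big(\alpha^n(1+t+t^3u),\ 1+t^2v\big),\\
L_2^n\circ\phi_2=L_4^n\circ\phi_4&=(t+t^3u,\ 1+t+t^3v).
\end{align*}
Substitution gives $\phi_{i+1}^{-1}\circ G_i\circ L_i^n\circ\phi_i=Q_i+O(t)$ on bounded sets, where
$$Q_1=(v^2,u),\qquad Q_2=(u,v),\qquad Q_3=(2v,u),\qquad Q_4=(v,u-v).$$
On bounded sets, the points $L_i^j(\phi_i(u,v))$ with $0\leq j<n$ approach $\Sigma_i$ uniformly as $n\to\infty$. So $\chi_i:=h_i\circ\phi_i$ satisfies $f^n\circ\chi_i=h_i\circ L_i^n\circ\phi_i$. Moreover, $L_i^n\circ\phi_i=(0,1)+O(t)$, and the linear part of $\phi_{i+1}^{-1}$ has norm at most $t^{-4}$. The terms of order at least $5$ in point \textbf{2)} of Proposition \ref{prop-cycle} thus contribute $O(t)$, and
\begin{equation}\label{eq-step}
\chi_{i+1}^{-1}\circ f^{n+2}\circ\chi_i\longrightarrow Q_i\quad\text{locally uniformly on }\Cb^2.
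\end{equation}
With $N:=4n+8$, it follows that $\chi_1^{-1}\circ f^N\circ\chi_1$ converges to
$$Q(u,v):=Q_4\circ Q_3\circ Q_2\circ Q_1(u,v)=(v^2,\,2u-v^2).$$
The origin is a fixed point of $Q$ with nilpotent differential. The bidisc $B:=\{|u|<3,\ |v|<2\}$ satisfies
$$Q^{-1}(\overline B)\subset\{|u|\leq5/2,\ |v|\leq\sqrt3\}\subset B.$$
So for large $n$, the map $f$ has a sink $P_n$ meeting $B_n:=\chi_1(B)$. We claim that, for large $n$,
\begin{equation}\label{eq-hole}
\overline U\cap f^{-N}(\overline{B_n})\subset B_n.
\end{equation}

Let $W\subset\Cb^2$ be bounded. Since $Q_i$ is proper of degree $\delta_i$, \eqref{eq-step} and Rouch\'e's theorem give a ball $W'$ such that, for large $n$, each $y\in\chi_{i+1}(W)$ has $\delta_i$ preimages under $f^{n+2}$ in $\chi_i(W')$, counted with multiplicity. As $f^n$ is injective on $\chi_i(W')$, their images under $f^n$ are $\delta_i$ preimages of $y$ under $f^2$. By point \textbf{3)} of Proposition \ref{prop-cycle}, there are no others in $\overline U$. By the same point, each element of $f^j(\chi_i(W'))$ with $1\leq j\leq n$ has only one preimage in $\overline U$. Since $f(\overline U)\subset U$, we get
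$$\overline U\cap f^{-(n+2)}(\chi_{i+1}(W))\subset\chi_i(W').$$
Applying this four times, we see that the left-hand side of \eqref{eq-hole} lies in the image under $\chi_1$ of a ball independent of $n$. On this ball the return map converges uniformly to $Q$, so \eqref{eq-hole} follows from $Q^{-1}(\overline B)\subset B$.

Let $o:=h_1(0,0)$, a fixed point of $f$. By \eqref{eq-hole}, $U\setminus\overline{B_n}$ is a trapping region for $f^N$. It contains $o$, because $B_n$ shrinks to $h_1(1,0)$. A pseudo-orbit starting at $o$ can be given a length divisible by $N$, by repeating $o$. Hence $A_o\subset U\setminus\overline{B_n}$. Since $A_o$ is invariant, there is $n_1$ such that
$$P_n\cap A_o=\varnothing\quad\text{for all }n\geq n_1.$$
On the other hand, $A_o$ contains the heteroclinic cycle $\Gamma$ made of the points $h_i(0,0)$, $h_i(0,\mu_i^{-j})$, $f(h_i(0,1))$ and $h_i(\lambda_i^j,0)$, for all $i$ and all $j\geq0$. By construction, any neighborhood of $\Gamma$ contains $P_n$ for $n$ large. Therefore the set
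$$K:=A_o\cup\bigcup_{n\geq n_1}P_n$$
has infinitely many isolated points, namely those of the sinks $P_n$.

To see that $K$ is a quasi-attractor, write $A_o$ as a decreasing intersection of attracting sets $A_j$. All but finitely many $P_n$ lie in a trapping region of $A_j$, and hence in $A_j$. So $A_j\cup K$ is the union of $A_j$ with finitely many sinks, which is an attracting set. These sets decrease to $K$. This settles the case $k=2$.

For $k\geq3$, let $\widehat f$ be a homogeneous lift of $f$, of degree $d$, and consider the map $[\widehat f(x):w^d]$ with $w\in\Cb^{k-2}$. If $V$ is a trapping region for $f$, then $\{[x]\in V,\ \|w\|<\epsilon\|x\|\}$ is one for this map when $\epsilon$ is small, with the same attracting set in the plane $\{w=0\}$. So $K$ is also a quasi-attractor in $\Pb^k$.
\end{proof}

\end{document}
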